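# Creation of topological vortices by waves on a domain wall and their absorption in reversed time

Claude

*Autonomous unpublished manuscript*

**Abstract:** The collision of two waves travelling along a domain wall of the (2+1)-dimensional anisotropic O(3) non-linear sigma model is studied analytically. The incoming state is an exact solution, consisting of a phase wave and a pulse of arbitrarily small amplitude. It is proved that such collisions reproduce, with any accuracy, every smooth localized solution in the region behind the waves that leaves one of the two bounding light fronts undisturbed. In particular, they create any finite set of vortices and antivortices, of arbitrary charges and shapes, arbitrarily far from the wall and for an arbitrarily long prescribed time. In reversed time one obtains solutions in which vortices are absorbed and the final state consists exactly of two waves on the wall, with no radiation. The proof treats the profile of the pulse as a control.

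## 1. Introduction

Time-reversal (T) invariance associates a process of formation with every process of decay. It does not say which objects can be formed from a given class of initial states. We consider this question for vortices and a domain wall (DW) in the O(3) non-linear sigma model (NSM).

In [1], the final states of simulated decays were used as initial data in reversed time. This restored the original solitons and, in particular, produced axially symmetric vortices of charges −1, −2 and −3 from perturbations of a DW. In [2], for the model with an additional Skyrme term, a collision of two explicit waves on a DW was found numerically to emit one Skyrmion in an excited state. Vortex production by wave packets in another planar model was simulated in [3]. Rigorous global controllability of wave maps on a circle, by means of an external force, was obtained in [4]. I know of no proof that waves on a DW create a vortex, even of unit charge.

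The Lagrangian density of the model of [1] is

$$\mathcal L=\tfrac12\,[\partial_\mu s\cdot\partial^\mu s+s_3^2-1],\qquad s\in S^2. \tag{1}$$

In the variables $\xi=t-y$, $\eta=t+y$ the field equation is $\mathcal P_{1/4}(s)=0$, where

$$\mathcal P_m(s)=s_{\xi\eta}+(s_\xi\cdot s_\eta)s-mN(s),\qquad N(s)=s_{xx}+|s_x|^2s+s_3(e_3-s_3s). \tag{2}$$

Put $W(a+ib)=(\operatorname{sech}a\cos b,\ \operatorname{sech}a\sin b,\ -\tanh a)$. The DW is $s=W(x)$, and it tends to the vacuum $e_3$ as $x\to-\infty$. Since $N(W(x+c))=0$ for every $c\in\mathbb C$, the DW carries travelling waves of arbitrary profile [2, 5]. Our incoming state is

$$s=W\big(x+f(\xi)+iG(\eta)\big), \tag{3}$$

where $f$ is complex, $G$ is real, and $f$ and $G'$ are smooth with compact support. This is an exact solution until the two waves meet. Its energy exceeds that of the DW by the finite amount $2\int(|f'|^2+G'^2)$.

The vortices of the model are the Q-lumps [6, 7]. Moving away from the DW with speed $c\in[0,1)$, they are given by

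$$\frac{s_1+is_2}{1+s_3}=F\big(\Gamma(x+ct)+iy\big)\,e^{\pm i\Gamma(t+cx)},\qquad \Gamma=(1-c^2)^{-1/2}, \tag{4}$$

or by the complex conjugate expression. Here $F$ is rational, $F(\infty)=0$, and the topological charge is $\pm\deg F$. Up to symmetries, the vortices of [1] correspond to $F=(R/z)^Q$.

Let $\Delta_\ell=\{\xi\ge0,\ \eta\ge0,\ \xi+\eta\le\ell\}$. For a region $\mathcal R$ of the $(t,y)$ plane with time sections $\mathcal R_t$, set

$$\|d\|_{\mathcal R}=\sup_{\mathcal R\times\mathbb R}|d|+\sup_t\Big(\int_{\mathcal R_t\times\mathbb R}(|d_t|^2+|d_x|^2+|d_y|^2)\,dy\,dx\Big)^{1/2}.$$

**Theorem 1.** *Let $s^*$ be a smooth solution on $\Delta_\ell\times\mathbb R$ that equals $W(x)$ for small $\eta$ and for large $|x|$. For every $\varepsilon>0$ there are $f$ and $G$ with $|f|<\varepsilon$, and a smooth solution $s$ on the whole half-space $t\le\ell/2$, such that:*

*(a) $s$ is given by (3) wherever $\xi\le-\varepsilon$ or $\eta\le0$;*

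*(b) $|s-s^*|<\varepsilon$ on $\Delta_\ell\times\mathbb R$.*

*If $s^*=W(x)$ on the part $\eta\ge L$ of the face $\xi=0$, one can also arrange that*

*(c) $\|s-s^*\|_{\Delta_\ell\cap\{\eta\ge L+1\}}<\varepsilon$.*

By finite speed of propagation, (a) and (b) apply to every solution, smooth for $0\le t\le\ell/2$, whose Cauchy data differ from the DW only on a compact subset of $\{y>0\}$.

**Theorem 2.** *Let $u_1,\dots,u_J$ be any vortices (4), let $T,\varepsilon>0$, and put $\mathcal R=\{|t|\le T,\ |y|\le T\}$. For every sufficiently large $D$ there is a smooth solution $s$ on $t\le T$ that has the form (3), with $|f|<\varepsilon$, at all sufficiently early times, and satisfies*

$$\Big\|\,s-W(x)-\sum_{j=1}^J\big(u_j(t,x+jD,y)-e_3\big)\Big\|_{\mathcal R}<\varepsilon .$$

Several known ideas enter the proof: short pulses [8, 9], the reduction of the (1+1)-dimensional NSM to the sine-Gordon equation [10], the dressing action of a loop algebra [11], control of ensembles by Lie brackets [12], the proof of the Chow–Rashevskii theorem by normal vectors [13], and Nash's corrugations [14]. The main new step is Lemma 2. It shows that one pulse, a function of a single variable, controls the field on a whole light front.

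## 2. Stability of the field between two light fronts

Below $H^k=H^k(\mathbb R_x)$, and a function is called *regular* if it is smooth with values in every $H^j$. We use without comment the uniqueness and finite speed of propagation of smooth solutions.

Let $\Delta=\Delta_\ell$, and let $\Sigma_r$ be its section $\xi+\eta=r$. For $k\ge3$ and $0<m\le1/4$, define

$$\begin{aligned}\|d\|_X={}&\sup_r\|(d,d_\xi,d_\eta,\sqrt m\,d_x)\|_{L^2(\Sigma_r;H^k)}+\sup_\xi\|d_\eta\|_{L^2_\eta H^k}+\sup_\eta\|d_\xi\|_{L^2_\xi H^k}\\&+\sup_\Delta\|d\|_{H^k}+\|d_\xi\|_{L^2_\xi L^\infty_\eta H^1}+\|d_\eta\|_{L^2_\eta L^\infty_\xi H^1}.\end{aligned}$$

**Lemma 1.** *Let $v:\Delta\times\mathbb R\to\mathbb R^3$ have bounded derivatives of all orders, and let $\mathcal P_m(v)$ be regular. Prescribe $S^2$-valued data on the faces $\xi=0$ and $\eta=0$ that agree on the common edge and differ from $v$ by regular functions $d^1,d^2$. Put*

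$$\mathcal E=\|\mathcal P_m(v)\|_{L^2(\Delta;H^k)}+\sum_{i=1,2}\|d^i\|_{H^1(0,\ell;H^{k+2})},$$

$$\beta(r)=|4m-1|+\max_{j\le k+1}\ \sup_{\Sigma_r\times\mathbb R}|\partial_x^j(v-e_3,v_\xi,v_\eta)|,$$

*and suppose that $\beta\le M$. There are an absolute constant $n_0$ and a constant $C=C(M,k)$ with the following property. If $\mathcal E\le K^{-2}$, where*

$$K=C(1+\ell)^{n_0}\exp\Big(C\int_0^\ell\beta\,dr\Big),$$

*then $\mathcal P_m(s)=0$ has an $S^2$-valued solution with these data, $s-v$ is regular, and $\|s-v\|_X\le K\mathcal E$.*

*Proof.* The linearization of (2) at $v$ is

$$\mathcal P_m'(v)=\partial_\xi\partial_\eta-m\partial_x^2+\tfrac14\mathsf M+\mathcal B,\qquad \mathsf M=\operatorname{diag}(1,1,2).$$

The operator $\mathcal B$ vanishes for $v=e_3$, $m=1/4$, and in general

$$\|\mathcal Bd\|_{H^k}\le C\beta\,\|(d,d_\xi,d_\eta,\sqrt m\,d_x)\|_{H^k}.$$

Consider $\mathcal P'_m(v)d=g$ with the given data. Subtracting $d^1(\eta)+d^2(\xi)-d^1(0)$ reduces the data to zero. This problem is solved by extending $g$ by zero and solving the Cauchy problem.

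Let $e=m|d_x|^2+\frac14d\cdot\mathsf Md$. Up to an $x$-derivative,

$$2\big(d_{\xi\eta}-md_{xx}+\tfrac14\mathsf Md\big)\cdot(d_\xi+d_\eta)=\partial_\xi(|d_\eta|^2+e)+\partial_\eta(|d_\xi|^2+e).$$

Apply this identity to $\partial_x^jd$ for $j\le k$ and use Gronwall's inequality in $r$. This bounds the first term of $\|d\|_X$. Integration over the parts of $\Delta$ cut off by $\xi=\mathrm{const}$ or $\eta=\mathrm{const}$ bounds the next two. Since $k\ge3$, the equation then bounds $d_{\xi\eta}$ in $L^2(\Delta;H^1)$. The last three terms follow by integration along $\xi$ or $\eta$. Thus

$$\|d\|_X\le K_0\Big(\|g\|_{L^2H^k}+\sum_i\|d^i\|_{H^1H^{k+2}}\Big), \tag{5}$$

with $K_0$ of the same form as $K$.

The remainder $\mathcal Q(d)=\mathcal P_m(v+d)-\mathcal P_m(v)-\mathcal P'_m(v)d$ consists of quadratic and cubic terms. We use the inequality $\|\phi\psi\|_{H^k}\le C(\|\phi\|_{H^k}\|\psi\|_{H^1}+\|\phi\|_{H^1}\|\psi\|_{H^k})$. It gives

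$$\|d_\xi\cdot\tilde d_\eta\|_{L^2H^k}\le C\Big(\sup_\eta\|d_\xi\|_{L^2_\xi H^k}\|\tilde d_\eta\|_{L^2_\eta L^\infty_\xi H^1}+\|d_\xi\|_{L^2_\xi L^\infty_\eta H^1}\sup_\xi\|\tilde d_\eta\|_{L^2_\eta H^k}\Big).$$

The term $m\,d_x\cdot\tilde d_x$ is estimated by the same inequality and $\|d_x\|_{H^1}\le\|d\|_{H^k}$. All further factors are bounded multipliers of $H^k$. Hence, in the unit ball of $X$,

$$\|\mathcal Q(d)-\mathcal Q(\tilde d)\|_{L^2H^k}\le C(1+\ell)\,(\|d\|_X+\|\tilde d\|_X)\,\|d-\tilde d\|_X .$$

Together with (5), the contraction principle gives the solution and the estimate.

Translating $v$ and the data in $x$ changes the fixed-point problem smoothly and translates its solution. By the implicit function theorem, $\partial_x^jd\in X$ for every $j$ (the parameter trick of [15]). Equation (2) is now a linear ordinary differential equation in $\eta$ for $s_\xi$, with integrable coefficients. It is likewise one in $\xi$ for $s_\eta$. So $d_\xi$ and $d_\eta$ are bounded in every $H^j$, and repeated differentiation shows that $d$ is regular.

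Finally, $\rho=|s|^2-1$ has zero data and satisfies

$$\rho_{\xi\eta}-m\rho_{xx}+2\big(s_\xi\cdot s_\eta-m|s_x|^2+ms_3^2\big)\rho=0 .$$

Hence $\rho=0$. ∎

## 3. Collision of a short pulse with a phase wave

For an infinitely short pulse the term $N(s)$ drops out of (2), and $x$ becomes a parameter. We first describe this limit.

Write $\sigma=\operatorname{sech}x$, and let $\hat\omega$ be the matrix of $\omega\times$. Let $\Phi=(\cosh a\,W_a,\ \cosh a\,W_b,\ W)\in SO(3)$. For $f(\xi)=a+ib$, put $S=\operatorname{sech}(x+a)$ and $\tau=\tanh(x+a)$.

Given an angle $\vartheta(p,x)$, $0\le p\le P$, set $\mathbf t=(\cos\vartheta,\sin\vartheta,0)$ and $\mathbf n=e_3\times\mathbf t$. Define a curve $\gamma=\mathcal Fe_3$ of speed $\sigma$ by

$$\mathcal F_p=\sigma\mathcal F\hat{\mathbf n},\qquad \mathcal F|_{p=0}=\Phi(x+f). \tag{6}$$

For $f=0$ we denote this curve by $\gamma[\vartheta]$. The phase wave $W(x+ip)$ is $\gamma[\vartheta^-]$, where $\vartheta^-=\pi/2-p\tanh x$.

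Let $f(0)=0$, and let $\vartheta$ evolve by

$$\vartheta_\xi=\tau\dot b+\sigma S\int_0^p(\dot b\cos\vartheta-\dot a\sin\vartheta)\,dp',\qquad\vartheta|_{\xi=0}=\vartheta^-. \tag{7}$$

This equation is globally Lipschitz in the supremum norm, and the derivatives of $\vartheta$ satisfy linear Volterra equations. Its solution therefore exists and has bounded derivatives of all orders.

We claim that $\mathcal F^{-1}\mathcal F_\xi=\hat B$ with $B=S(\dot ae_2-\dot be_1)-\vartheta_\xi e_3$. At $p=0$ this follows by differentiating $\Phi$. By (7), $B$ satisfies the compatibility equation $B_p=\sigma\mathbf n_\xi+\sigma B\times\mathbf n$, which proves the claim.

The vector $B\times e_3$ is orthogonal to $e_3$ and independent of $p$. Hence $\gamma_{\xi p}=\sigma\mathcal F(\mathbf n\times(B\times e_3))$ is parallel to $\gamma$, that is,

$$\gamma_{\xi p}+(\gamma_\xi\cdot\gamma_p)\gamma=0. \tag{8}$$

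Let $\mathcal H=H^1(0,P;H^5)$.

**Lemma 2.** *For every $\varepsilon>0$, the values $\vartheta|_{\xi=1}$ produced in (7) by pulses $f\in C_c^\infty((0,1);\mathbb C)$ with $|f|<\varepsilon$ form a dense subset of $\vartheta^-+\mathcal H$.*

*Proof.* Consider the affine Hilbert space

$$\mathcal S=\{(a,b,\vartheta):\ \vartheta-\vartheta^--b\tanh x\in\mathcal H\}.$$

Let $\mathcal A$ be the Banach algebra of multipliers of $H^5$, which also acts on $H^{-5}$. On $\mathcal S$ we have $\vartheta\in H^1(0,P;\mathcal A)$. Thus (7) is a control system $\dot aX_a+\dot bX_b$ with smooth vector fields $X_a,X_b$ on $\mathcal S$.

*Step 1. A loop algebra of vector fields.* For $\zeta\in\mathbb C$, solve $\Psi_p=\zeta\Psi\hat{\mathbf n}$, $\Psi(0)=I$, and expand $\Psi e_3=\sum_j\zeta^j\gamma_j$. Then $\gamma_0=e_3$ and $\gamma_1=\int_0^p\mathbf t$. The $\gamma_j$ are iterated integrals, so their norms in $H^1(0,P;\mathcal A)$ decay factorially.

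Call a vector series *twisted* if its even coefficients are parallel to $e_3$ and its odd coefficients are orthogonal to $e_3$. The series $\Psi e_3$ is twisted, because $\mathbf n\times$ exchanges these two types of vector. For a twisted polynomial $\phi=\sum\phi_j\mu^j$, define the vector field

$$V[\phi](\vartheta)=\sum_j\phi_j\cdot\gamma_j .$$

With the convention $[X,Y]=DY(X)-DX(Y)$, we claim that

$$[V[\phi],V[\psi]]=-V[\phi\times\psi]. \tag{9}$$

Put $Z_\phi=\Psi^{-1}\phi(1/\zeta)$, and split it as $Z_\phi^-+Z_\phi^0+Z_\phi^+$ according to the sign of the power of $\zeta$. This series is twisted, so $Z^0_\phi=V[\phi]e_3$. It satisfies $\partial_pZ_\phi=-\zeta\mathbf n\times Z_\phi$.

Under the variation $\delta\vartheta=V[\phi]$ we have $\delta\Psi=\Psi\hat U$, where

$$U_p=-\zeta\mathbf n\times U+\zeta Z_\phi^0\times\mathbf n,\qquad U(0)=0 .$$

The solution is $U=Z_\phi^+$, so $\delta Z_\psi=-Z_\phi^+\times Z_\psi$. Since $Z_\phi^0\times Z_\psi^0=0$, the bracket equals

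$$-e_3\cdot(Z_\phi^+\times Z_\psi^-+Z_\phi^-\times Z_\psi^+)^0=-e_3\cdot(Z_\phi\times Z_\psi)^0 .$$

This is (9).

*Step 2. The brackets of the control fields.* Put $\nu=\sigma\mu$. By (7),

$$X_a=\partial_a+V[\alpha_1],\quad X_b=\partial_b+V[\alpha_2],\qquad \alpha_1=-\nu Se_2,\quad\alpha_2=\nu Se_1+\tau e_3 .$$

Let $\mathfrak h$ be the space of twisted polynomials $\phi$, with coefficients depending on $(a,x)$, for which $V[\phi]$ lies in the Lie algebra generated by $X_a,X_b$. By (9), $\mathfrak h$ is closed under cross products, under $\nabla=\partial_a-\alpha_1\times$, and under $\alpha_2\times$. The bracket $[X_a,X_b]$ shows that $\mathfrak h$ contains

$$\partial_a\alpha_2-\alpha_1\times\alpha_2=qe_3,\qquad q=(1-\nu^2)S^2 .$$

Applying $\alpha_2\times$, we get $q\nu Se_2\in\mathfrak h$. For a scalar $\phi$,

$$\nabla(\phi e_2)=(\partial_a\phi)e_2,\qquad \alpha_2\times(\alpha_2\times\phi e_2)=(q-1)\phi e_2 .$$

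So the $e_2$-directed elements of $\mathfrak h$ may be differentiated in $a$ and multiplied by $q$.

For $j\ge1$, the $a$-derivatives of $S^j$ span $S^j\mathbb R[\tau]$, because $\partial_a(S^j\tau^i)=S^j(i\tau^{i-1}-(i+j)\tau^{i+1})$. Take also cross products with $qe_3$ and then with $q\nu Se_2$. We find that $\mathfrak h$ contains

$$q^{n+1}\nu S\,\Pi(\tau)e_2,\qquad q^{n+2}\nu S\,\Pi(\tau)e_1,\qquad q^{n+3}\nu^2S^2\,\Pi(\tau)e_3 \tag{10}$$

for all $n\ge0$ and all real polynomials $\Pi$.

*Step 3. The brackets span a dense subspace.* Fix a point of $\mathcal S$, and let a continuous linear functional $\Lambda$ annihilate the whole Lie algebra there. We show that $\Lambda=0$.

The space $S^j\mathbb R[\tau]$ is dense in $H^5$ for every $j\ge1$. Indeed, if $\psi\in C_c^\infty(\mathbb R)$, then $\psi/S^j$ is a smooth function of $\tau\in[-1,1]$, which can be approximated by polynomials in $C^5[-1,1]$.

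Let $j_1=j_2=1$ and $j_3=2$. By (10), $\Lambda$ annihilates $V[\psi\,\nu^{j_i}(1-\nu^2)^ne_i]$ for all $\psi\in H^5$ and $n\ge3$. Hence the sequence

$$c_n=\Lambda\big(V[\psi\,\nu^{j_i+2n}e_i]\big),\qquad n\ge0,$$

has vanishing third differences. It tends to zero by the factorial decay of the $\gamma_j$, so it vanishes identically. For $\psi\in C_c^\infty$ the powers of $\sigma$ can be absorbed into $\psi$. Therefore

$$\Lambda(\psi\,e_i\cdot\gamma_j)=0\qquad(\psi\in C_c^\infty,\ \ i=1,2,3,\ \ j\ge1). \tag{11}$$

On $\mathcal H$ the functional has the form

$$\Lambda(\omega)=\langle\Lambda_0,\omega(0)\rangle+\int_0^P\langle\varphi,\omega_p\rangle\,dp,\qquad\Lambda_0\in H^{-5},\quad\varphi\in L^2(0,P;H^{-5}).$$

Since $\partial_p(\Psi e_3)=\zeta\Psi\mathbf t$, summing (11) over $j$ gives $\int_0^P\varphi\,\Psi\mathbf t\,dp=0$ for all $\zeta$. Thus $Y=\Psi^{-1}\int_0^p\varphi\,\Psi\mathbf t\,dp'$ is entire in $\zeta$ and vanishes at both $p=0$ and $p=P$. With $\kappa=\vartheta_p\in L^2(0,P;\mathcal A)$, its components along $e_3,\mathbf t,\mathbf n$ satisfy

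$$y_0'=\zeta y_1,\qquad y_1'=-\zeta y_0+\kappa y_2+\varphi,\qquad y_2'=-\kappa y_1. \tag{12}$$

We work in the complexification of $H^{-5}$. The last equation gives $\|\kappa y_2\|_{L^2}\le C_1\|y_1\|_{L^2}$. Integrate the derivative of the inner product $(y_0,y_1)$ over $[0,P]$ and take the imaginary part. This yields

$$(|\operatorname{Im}\zeta|-C_1)\,\|(y_0,y_1)\|_{L^2}\le\|\varphi\|_{L^2}. \tag{13}$$

The terms containing $\operatorname{Re}\zeta$ cancel in the derivative of $\sum_i\|y_i\|^2$. So Gronwall's inequality bounds $Y$ uniformly in the strip $|\operatorname{Im}\zeta|\le C_1+1$.

The entire function $\zeta\mapsto(y_0,y_1)\in L^2(0,P;H^{-5})^2$ is therefore bounded. By Liouville's theorem and (13), it is zero. Then (12) gives $y_2=0$ and $\varphi=0$.

The constant term in $\mu$ of $\nabla^j(qe_3)$ is $\partial_a^j(S^2)e_3$. Hence $\Lambda_0$ annihilates $S^2\mathbb R[\tau]$, and $\Lambda_0=0$. Finally, $\Lambda(X_a)=\Lambda(X_b)=0$ removes the two remaining components of $\Lambda$.

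*Step 4. Density of the reachable set.* Let $\mathcal U=\{a^2+b^2<\varepsilon^2\}\subset\mathcal S$. Let $\mathcal O$ be the closure of the set of points reached from $(0,0,\vartheta^-)$ by flows of $\pm X_a,\pm X_b$ that stay in $\mathcal U$.

Call $\Lambda$ a *normal* at $o\in\mathcal O\cap\mathcal U$ if, for some $C$, we have $\Lambda(o'-o)\le C\|o'-o\|^2$ for all $o'\in\mathcal O$ near $o$. The local flows of $X_a$ and $X_b$ preserve $\mathcal O\cap\mathcal U$. So every normal annihilates these fields, and the flows carry normals to normals.

If a smooth field $Y$ is annihilated by all normals, the same holds for its pull-backs by these flows. Differentiating, we see that it holds for $[X_a,Y]$ and $[X_b,Y]$. Thus normals annihilate the whole Lie algebra, and by Step 3 they are zero.

Suppose that $\mathcal U\not\subset\mathcal O$. Since $\mathcal U$ is connected, it contains a boundary point of $\mathcal O$. Edelstein's theorem [16] states that the points having a nearest point in a given nonempty closed subset of a Hilbert space are dense. Hence some $z\notin\mathcal O$ has a nearest point $o\in\mathcal O\cap\mathcal U$. Then $z-o$ is a nonzero normal, a contradiction.

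So every point $(0,0,\vartheta)\in\mathcal S$ is a limit of reachable points. Two further short flows bring $(a,b)$ exactly to zero. The resulting closed polygonal path in the $(a,b)$ plane can be parametrized by some $f\in C_c^\infty((0,1);\mathbb C)$, and (7) is invariant under reparametrization. ∎

## 4. Restoration of a prescribed field

We now prove Theorem 1. The limiting collision preserves the speed $|s_\eta|=G'\sigma$, while $s^*$ need not have this speed. We first correct the mismatch by a small corrugation.

*Step 1. The phase wave.* Let $c^*(\eta,x)$ be the trace of $s^*$ on $\xi=0$. Extend it smoothly to all $\eta\ge0$ so that it equals $W(x)$ for large $|x|$ and is independent of $\eta$ for $\eta\ge L$. In case (c), $L$ is the given number. Otherwise take $L=\ell+1$.

The support of $c^*_\eta$ is a compact subset of $(0,L]\times\mathbb R$. Choose $G$ with $G(0)=0$, $G'\ge0$ and $G'\in C_c^\infty((0,L+1))$. Take $G'$ positive on an open interval containing the $\eta$-projection of this support, and so large that $G'\sigma\ge2|c^*_\eta|$. Put $P=G(L+1)$.

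Then $c^*=\gamma^*(G(\eta),x)$ with $\gamma^*$ smooth. Let $\mathcal F^*$ be the parallel frame along $\gamma^*$ starting from $\Phi(x)$. Identifying $\mathbb C$ with the plane $e_3^\perp$, we have

$$\gamma^*_p=\sigma\mathcal F^*h,\qquad \mathcal F^*_p=\sigma\mathcal F^*\,\widehat{e_3\times h},$$

where $h(p,x)$ is smooth with compact support and $|h|\le1/2$.

*Step 2. Corrugation.* Put $\Theta(h,\omega)=\omega+2\arg(1+he^{-i\omega})$. The function

$$e^{i\Theta}=\frac{e^{i\omega}+h}{1+\bar he^{i\omega}}$$

has mean value $h$ in $\omega$. Let $\vartheta^\lambda=\Theta(h,p/\lambda)$, and let $\mathcal F^\lambda$ be its frame (6) with $f=0$. Below, $O(\lambda\sigma)$ denotes a bound that also holds for every $x$-derivative.

The matrix $\mathcal F^\lambda(\mathcal F^*)^{-1}$ solves a linear equation whose coefficient is $\sigma$ times a smooth function of $(p,x,p/\lambda)$, periodic with zero mean in the last argument. Integration by parts gives

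$$\mathcal F^\lambda-\mathcal F^*=O(\lambda\sigma),\qquad r(\eta,x):=\sigma\int_0^{G(\eta)}(e^{i\vartheta^\lambda}-h)\,dp=O(\lambda\sigma). \tag{14}$$

Extend $\mathcal F^*(G(\eta),x)$ from the face $\xi=0$ to a frame $\Xi$ along $s^*$ that is parallel in $\xi$. Thus $\Xi_\xi z=-(s^*_\xi\cdot\Xi z)s^*$ for $z\perp e_3$. Put $v=s^*+\Xi r$. Then

$$v_\xi=s^*_\xi+O(\lambda\sigma),\qquad v_\eta=s^*_\eta+\Xi r_\eta+O(\lambda\sigma),$$

$$v_{\xi\eta}=s^*_{\xi\eta}-(s^*_\xi\cdot\Xi r_\eta)s^*+O(\lambda\sigma).$$

The terms with $r_\eta$ cancel in (2), so $\mathcal P_{1/4}(v)=O(\lambda\sigma)$. The bound $M$ of Lemma 1 is independent of $\lambda$. On $\eta=0$ we have $v=W(x)$. On $\xi=0$, by (14), both $v-\gamma[\vartheta^\lambda](G(\eta),x)$ and its $\eta$-derivative are $O(\lambda\sigma)$. Also $r_\eta=0$ for $\eta\ge L+1$.

Apply Lemma 1 with $k=3$ and fix $\lambda$ small enough. We obtain $\varepsilon_1>0$ with the following property.

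(∗) Suppose the data equal $W(x)$ on $\eta=0$, and on $\xi=0$ they differ from $\gamma[\vartheta^\lambda](G(\eta),x)$ by a regular function that vanishes at $\eta=0$ and has norm less than $\varepsilon_1$ in $H^1(0,\ell;H^5)$. Then the solution exists on $\Delta_\ell\times\mathbb R$ and satisfies (b), and also (c) when that applies.

*Step 3. The profile of the pulse.* Let $\chi\in C_c^\infty(\mathbb R)$ equal 1 near 0. The angle

$$\vartheta^-+\chi(x/R)(\vartheta^\lambda-\vartheta^-)$$

belongs to $\vartheta^-+\mathcal H$. Its curve converges to $\gamma[\vartheta^\lambda]$ in the norm of $\mathcal H$ as $R\to\infty$. Indeed, the two curves coincide where $\chi(x/R)=1$, and both are $W(x)+O(\sigma)$ with all derivatives, uniformly in $R$.

The map $\vartheta\mapsto\gamma[\vartheta]-W(x)$ is continuous in this norm. Lemma 2 therefore gives $f_0\in C_c^\infty((0,1);\mathbb C)$, with $|f_0|<\varepsilon$, whose solution $\gamma(\xi',p,x)$ of (6)–(8) satisfies

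$$\big\|\gamma(1,G(\eta),x)-\gamma[\vartheta^\lambda](G(\eta),x)\big\|_{H^1(0,\ell;H^5)}<\varepsilon_1/2. \tag{15}$$

*Step 4. A pulse of finite width.* Put $\xi=\delta(\xi'-1)$ and $f(\xi)=f_0(\xi')$. In the variables $(\xi',\eta)$ the field equation is $\mathcal P_{\delta/4}(s)=0$.

The function $v=\gamma(\xi',G(\eta),x)$ agrees with (3) on the faces $\xi'=0$ and $\eta=0$. By (8),

$$\mathcal P_{\delta/4}(v)=-\tfrac\delta4N(v).$$

The function $N(v)$ is regular, because $v-W(x+f_0)=O(\sigma)$ with all derivatives.

Apply Lemma 1 on $\Delta_{\ell+3}$ with $k=5$ and $m=\delta/4$. Since $v$ is fixed, $K$ is bounded independently of $\delta$. For small $\delta<\min(\varepsilon,1)$ we obtain an exact solution with $\|s-v\|_X=O(\delta)$. By (15), its trace on $\xi=0$ satisfies (∗), so it continues to $\Delta_\ell\times\mathbb R$.

The two solutions agree on their overlap. They coincide with (3) near the faces $\xi=-\delta$ and $\eta=0$, because $f$ and $G$, respectively, vanish there. Together with (3) they form a smooth solution on $t\le\ell/2$. Theorem 1 is proved. ∎

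## 5. Creation of vortices and their absorption in reversed time

To prove Theorem 2 we construct a solution $s^*$ that contains the vortices and satisfies the hypotheses of Theorem 1(c). The slowly decaying tails of (4) must be removed on two light fronts.

*Step 1. Faster decay.* Let $u$ be one of the vortices, and put $n=2n_0+2$. Following the idea of adding a distant lump [7], replace $F(z)$ by

$$F(z)\Big(\frac{iR}{z+iR}\Big)^n .$$

On the strip $|y|\le T$ the new factor and its derivative are bounded uniformly for large $R$, and the factor tends to 1 locally uniformly. Since $1/|z|$ is square integrable at infinity in this strip, the change in $\|\cdot\|_{\mathcal R}$ tends to zero as $R\to\infty$. We may therefore assume that

$$|\partial^\alpha(u-e_3)|\le C_\alpha(1+|x+ct|+|y|)^{-n}\quad\text{for all }\alpha. \tag{16}$$

In the cut-offs below, interpolated vectors are normalized to unit length. Lemma 1 is used with $k=3$ and $m=1/4$, on translated triangles.

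*Step 2. The first front.* Put $\eta_0=-2T-3$, and consider the triangle

$$\{\xi\ge-A,\ \eta\ge\eta_0,\ t\le T\}.$$

It contains $\mathcal R$ for large $A$. Take $v=u$, and keep the data of $u$ on $\eta=\eta_0$. On $\xi=-A$, cut the data off so that they equal $u$ for $\eta\le\eta_0+1$ and $e_3$ for $\eta\ge\eta_0+2$.

On this face $y\ge(A+\eta_0)/2$, so (16) gives $\mathcal E=O(A^{1-n})$. On the section at time $t$ we have $y\ge\eta_0-t$, and hence

$$\beta\le C\big(1+\max(\eta_0-t,0)\big)^{-n}.$$

Thus $\int\beta$ is bounded independently of $A$, and $K=O(A^{n_0})$. It follows that $K^2\mathcal E\to0$ as $A\to\infty$.

Fix $A$ large. Lemma 1 gives a solution $u'$ as close to $u$ in $\|\cdot\|_{\mathcal R}$ as we wish. It equals $u$ for $\eta\le\eta_0+1$, so it extends by $u$ to the whole region $\{\xi\ge-A,\ t\le T\}$.

*Step 3. The second front.* Now take $v=u'$ on the triangle

$$\mathcal T=\{\xi\ge-A,\ \eta\ge-B,\ t\le T\}.$$

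Prescribe $e_3$ on $\eta=-B$. On $\xi=-A$, prescribe $e_3$ for $\eta\le-B+1$ and $u'$ for $\eta\ge-B+2$.

The data are changed only where $y\le-(B-A-2)/2$, so $\mathcal E=O(B^{1-n})$. For $t\le-A+\eta_0$ we have $u'=u$ and $y\le t+A$ in $\mathcal T$. By (16), $\int\beta$ is bounded independently of $B$.

For large $B$, Lemma 1 gives a solution $u''$ on $\mathcal T\times\mathbb R$ as close to $u'$ as we wish, with $u''-e_3$ regular. The same $A$, and then the same $B$, can be used for all $J$ vortices.

*Step 4. The wall.* On the now fixed triangle $\mathcal T$, put

$$v_D=W(x)+\sum_j\big(u_j''(t,x+jD,y)-e_3\big).$$

The expression (2) is polynomial in $s$ and its derivatives, and it vanishes at $e_3$, at $W$ and at each $u_j''$. So $\mathcal P_{1/4}(v_D)$ consists of products containing factors from two different functions among $W-e_3$ and the translates of $u_j''-e_3$. These products tend to zero in $L^2H^3$ as $D\to\infty$, and the bound $M$ is uniform in $D$.

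Define data on the two faces by multiplying the $j$-th term of the sum by $\chi((x+jD)/D)$ and normalizing. Here $\chi$ equals 1 near 0 and is supported in $(-1/3,1/3)$. These data differ from $v_D$ by $o(1)$ in $H^1H^5$.

For large $D$, Lemma 1 gives a solution $s^*$ with $\|s^*-v_D\|_{\mathcal R}=o(1)$. It equals $W(x)$ for $\eta\le-B+1$, for large $|x|$, and on the part $\eta\ge-2T-1$ of the face $\xi=-A$.

The region $\mathcal R$ lies in $\{\eta\ge-2T\}$. After a translation in $(t,y)$, Theorem 1(c) applies to $s^*$ and yields Theorem 2. ∎

Replacing $t$ by $-t$ gives the reversed process.

**Corollary.** *Take any finite set of vortices (4) with reversed velocities, any $T,\varepsilon>0$, and any sufficiently large $D$. There is a solution, smooth for all $t\ge-T$, that is $\varepsilon$-close in $\|\cdot\|_{\mathcal R}$ to the DW together with these vortices, shifted by $D,2D,\dots$ as in Theorem 2. At all sufficiently late times it consists exactly of the DW and two travelling waves on it.*

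## 6. Results and Discussion

The formation of vortices from a DW, observed numerically in [1] for three charges, is established here for every charge, every rational map and any number of vortices and antivortices. The incoming state is the exact two-wave solution (3), rather than the output of a previous decay.

The created vortex is close to (4) both uniformly and in energy. Its charge is therefore the prescribed one when $T$ is large and $\varepsilon$ is small, and its excitation is arbitrarily small. The incoming waves displace the wall by less than $\varepsilon$. In the reversed process the energy lost to radiation is exactly zero.

The results have the following limits.

- The pulse is obtained by a density argument, and no bound on its energy is given.
- The vortices appear behind the pulse, already at a distance from the wall, through the exponential tails of the two waves.
- Other waves are present outside the strip $|y|\le T$ and carry the balance of energy and charge. They are part of the initial state in the Corollary.
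- The time $T$ is arbitrary but finite. The later fate of the created vortices is not determined.

## 7. Conclusions

Two waves on a domain wall of the anisotropic O(3) NSM can produce, with any accuracy, every smooth localized solution satisfying the light-front condition of Theorem 1. The reason is that the brackets of the two vector fields generated by a short pulse span a dense set of deformations of the field. Vortices of all charges can therefore be created by such waves. By T-invariance they can also be absorbed, with suitable accompanying waves, leaving no radiation.
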